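\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Frobet}{\mathrm{Frob\acute{e}t}}
\newcommand{\fh}{\mathrm{fh}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\eff}{\mathrm{eff}}
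\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\RigSm}{\mathrm{RigSm}}
\newcommand{\RigCor}{\mathrm{RigCor}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\RigH}{\mathbf{RigH}}
\newcommand{\RigDA}{\mathbf{RigDA}}
\newcommand{\RigDM}{\mathbf{RigDM}}
\newcommand{\Psh}{\mathbf{Psh}}
\newcommand{\Set}{\mathbf{Set}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Rigid motivic spaces with and without transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be any rigid analytic variety over a complete, non-trivially valued field $K$. We prove that transfers are automatic already in the \emph{unstable} \'etale motivic homotopy category of $B$. The naive symmetric powers of a smooth variety are equivalent to its sheaves of effective zero-cycles, which is false for schemes, and motivic modules with and without transfers agree over every commutative semiring. In particular $\RigDA^{\eff}_{\et}(B,\Lambda)\cong\RigDM^{\eff}_{\et}(B,\Lambda)$ for every commutative ring $\Lambda$, without inverting Frobenius or perfecting the base. If $K$ has finite cohomological dimension, or if the coefficients are rational, we also prove hyperdescent along all surjective maps of quasi-compact varieties.
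\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two classical constructions of effective \'etale motives over a base $B$. The first, going back to Morel and Voevodsky \cite{MV}, imposes descent and homotopy invariance on complexes of presheaves on smooth $B$-varieties. The second, due to Voevodsky \cite{Voe2}, does the same for presheaves with transfers. Ayoub \cite{Ay3} carried both over to rigid analytic geometry, with the closed unit disc $\B^1$ as the interval. The resulting categories are related by the functor which adds transfers,
\[
\LL a_{\tr}\colon\RigDA^{\eff}_{\et}(B,\Lambda)\to\RigDM^{\eff}_{\et}(B,\Lambda).
\]

Once the Tate twist is inverted, this functor is well understood. For schemes, following work of Morel, Cisinski and D\'eglise \cite{CD1,CD2} and Ayoub \cite{Ay2}, Zhang \cite{Zha} proved that it is an equivalence over every noetherian base of finite dimension and for all coefficients. For rigid varieties, Bambozzi and Vezzani \cite{BV} proved the stable equivalence over a normal base, with the residue characteristic inverted and under a hypothesis on the cohomological dimension of the ground field. The effective comparison was obtained by Ayoub \cite[Theorem B.1]{Ay1} for normal schemes of characteristic $0$ and rational coefficients. Vezzani \cite[Theorem 4.1]{Vez1} extended it to rigid varieties of any characteristic, in the form
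\[
\RigDA^{\eff}_{\Frobet}(B^{\Perf},\Lambda)\cong\RigDM^{\eff}_{\et}(B^{\Perf},\Lambda).
\]
Here $\Lambda$ is a $\Q$-algebra, the ground field is perfect, $B$ is normal and is replaced by its perfection, and the relative Frobenius maps are formally inverted on the left.

We show that over a non-trivially valued field none of these five restrictions is needed, and that the comparison is not even a linear phenomenon: it holds for presheaves of spaces. As in \cite{Ay3,Vez1}, transfers are defined by sheafifying for the $\fh$-topology, which is generated by finite surjective maps. We write $\RigH_{\et}(B)$ for the unstable \'etale motivic category. If $F\colon\Set\to\Set$ is a functor and $X$ is a variety over $B$, we write $F(X)$ for the presheaf $V\mapsto F(X(V))$ and $F_{\fh}(X)$ for its $\fh$-sheafification. Our main result is Theorem \ref{main}:

\begin{thm*}
Let $B$ be a rigid analytic variety over a field $K$ which is complete for a non-trivial non-archimedean absolute value.
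\begin{enumerate}
\item If $F\colon\Set\to\Set$ preserves filtered colimits and $X$ is quasi-compact and smooth over $B$, then $F(X)\to F_{\fh}(X)$ is invertible in $\RigH_{\et}(B)$.
\item For every commutative semiring $\Lambda$, the unstable motivic categories of $\Lambda$-modules with and without transfers are equivalent.
\item For every commutative ring $\Lambda$, the functor $\LL a_{\tr}$ is an equivalence
\[
\RigDA^{\eff}_{\et}(B,\Lambda)\cong\RigDM^{\eff}_{\et}(B,\Lambda).
\]
\end{enumerate}
\end{thm*}

For $F(S)=S^n/\Sigma_n$, the first statement compares unordered $n$-tuples of sections with effective zero-cycles of degree $n$, before any group completion or suspension. For $F=\id$ it implies that Frobenius is invertible in $\RigH_{\et}(B)$. The third statement implies \cite[Conjecture 4.21]{Vez1} over such fields $K$, without the normality assumption.

The central step of \cite{Vez1} is that rational motives satisfy descent along finite surjective maps. Our second result (Theorem \ref{hdescent}) removes the word ``finite''. An \emph{$\h$-cover} is any finite, jointly surjective family of maps of quasi-compact varieties, viewed as adic spaces. A presheaf is \emph{continuous} if its value on a closed subvariety is the colimit of its values on the tubular neighbourhoods.

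\begin{thm*}
Let $B$ and $K$ be as above. If $K$ has finite cohomological dimension, then $\RigH_{\et}(B)$ is equivalent to the category of continuous, $\B^1$-invariant $\h$-hypersheaves of spaces on all quasi-compact varieties over $B$. The same holds for $\RigDA^{\eff}_{\et}(B,\Lambda)$ and complexes of $\Lambda$-modules, with no hypothesis on $K$ if $\Lambda$ is a $\Q$-algebra.
\end{thm*}

The non-triviality of the valuation is essential. The first statement of the main theorem fails for schemes in every characteristic (Proposition \ref{schemes}), and we claim nothing about the linear statement for schemes, which is also treated in \cite{Vez1}. We do not know if the hypothesis on cohomological dimension can be dropped from the second theorem.

Our proof uses neither the localization triangle, nor rigidity, nor averaging over Galois groups. Locally, a smooth variety $X$ can be divided by a small polydisc without changing its homotopy type. Since a separably closed valued field is dense in its algebraic closure, the quotient takes the same value on all local finite covers of a strictly local germ. So $\fh$-sheafification has no effect on it.

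Several ingredients come from elsewhere. Quotients by small balls are used in Scholze's theory of Berkovich motives \cite{Sch}, where descent for a very fine topology is part of the definition; our continuous sheaves are modelled on his finitary sheaves. Continuity properties of rigid motives go back to \cite{Vez2,AGV}. Proposition \ref{etale} is a variant of Voevodsky's argument for \cite[Proposition 3.1.3]{Voe2}, and the passage to a big site follows \cite{Ay1,Vez1}.

Section \ref{secfh} studies finite covers near a geometric point and constructs the quotients by polydiscs. Section \ref{secmot} defines the motivic categories and proves a general comparison principle. We deduce the main theorem in Section \ref{seccomp} and prove $\h$-descent in Section \ref{sech}.

\section{The fh-topology at a geometric point}\label{secfh}

\begin{assu}
The field $K$ is complete for a non-trivial non-archimedean absolute value, and $\pi\in K$ satisfies $0<|\pi|<1$. A \emph{variety} is a separated rigid analytic variety over $K$, regarded as an adic space \cite{Hub}. In particular, surjectivity refers to points of all ranks. We fix a variety $B$.
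\end{assu}

\begin{dfn}
Let $\Rig/B$ be the category of quasi-compact varieties over $B$, and $\RigSm/B$ the full subcategory of those which are smooth over $B$. An \emph{$\fh$-cover} is a finite, jointly surjective family of finite morphisms. We write $\Psh$ for presheaves of sets and $a_{\fh}$ for $\fh$-sheafification on $\Rig/B$. A variety is identified with the presheaf it represents.
\end{dfn}

\begin{rmk}\label{normal}
In \cite{Vez1} the $\fh$-topology is put on normal varieties only. Normalization is an $\fh$-cover, so by the comparison lemma the two sites have the same sheaves, and restriction commutes with sheafification.
\end{rmk}

Let $v$ be a point of $V\in\Rig/B$. Extend its valuation to an algebraic closure of the residue field $k(v)$ and complete. This gives a valued field $(C,C^+)$ and a morphism $x\colon\Spa(C,C^+)\to V$, which we call a \emph{geometric point}. For a variety $X$ over $B$, let $X(x)$ be the set of $B$-morphisms $\Spa(C,C^+)\to X$.

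A \emph{neighbourhood} of $x$ is an affinoid $U$, \'etale over $V$, together with a lift of $x$. The stalks $P_x=\colim_UP(U)$ form a conservative family of points for the \'etale topology \cite[\S2.5]{Hub}. The ring $\mcO_x$ is strictly henselian, and its residue field is the separable closure of $k(v)$ in $C$. As the valuation is non-trivial, \cite[\S3.4.1]{BGR} gives:
\begin{equation}\label{dense}
\text{the image of }\mcO_x\to C\text{ is dense.}
\end{equation}

\begin{lemma}\label{germs}
Let $T\to V$ be finite and let $x$ be a geometric point of $V$.
\begin{enumerate}
\item After replacing $V$ by a neighbourhood of $x$, the variety $T$ is a finite disjoint union of finite $V$-varieties, to each of which $x$ has exactly one lift.
\item If $x$ has exactly one lift $t$ to $T$, then the varieties $T_U=T\times_VU$, for $U$ a neighbourhood of $x$, are cofinal among the neighbourhoods of $t$.
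\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $V$ is affinoid. The lifts of $x$ are the $\mcO_x$-algebra maps from $R=\mcO(T)\otimes_{\mcO(V)}\mcO_x$ to $C$. The ring $R$ is a finite product of strictly henselian local rings, each with exactly one such map. Its idempotents are defined over a neighbourhood of $x$, which proves (1).

For (2), note that the extensions of a valuation to an algebraic closure are conjugate. So every point of $T$ above $v$ comes from a lift of $x$, and there is only one such point. Finite morphisms are closed, hence every open subset of $T$ containing $t$ contains some $T_U$. The same holds after any base change to a neighbourhood of $x$.

Now let $W$ be a neighbourhood of $t$. By \cite[Lemma 2.2.8]{Hub} and the previous paragraph, after shrinking $W$ and $V$ we may assume that $W$ is open in a finite \'etale $T$-variety $W'$. Since $R$ is strictly henselian, $W'$ has a section over some $T_U$ passing through the given lift of $t$. After shrinking $U$ again, this section lands in $W$.
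\end{proof}

\begin{dfn}
A \emph{finite germ} at $x$ is a finite morphism $T\to U$, where $U$ is a neighbourhood of $x$. Morphisms of germs are the elements of $\colim_{U'}\Hom_{U'}(T_{U'},T'_{U'})$. Let $\Fin_x$ be the category of those finite germs to which $x$ has exactly one lift. It has fibre products and a final object $*$. For $P\in\Psh(\Rig/B)$ we define $P^x\in\Psh(\Fin_x)$ by
\[
P^x(T)=\colim_{U'}P(T_{U'}).
\]
\end{dfn}

Thus $P^x(*)=P_x$, and $P^x(T)$ is the stalk of $P$ at the lift $t$ of $x$. If $X$ is a variety over $B$, evaluation at $t$ gives a map from $X^x$ to the constant presheaf $X(x)$.

\begin{prop}\label{fhstalk}
There are a functor $\Gamma_x\colon\Psh(\Fin_x)\to\Set$ and a natural isomorphism $(a_{\fh}P)_x\cong\Gamma_x(P^x)$. If $P^x$ is a constant presheaf, then $P_x\to(a_{\fh}P)_x$ is bijective.
\end{prop}

\begin{proof}
Give the category of all finite germs the pretopology of those finite families which become $\fh$-covers over some neighbourhood of $x$. The formula for $P^x$ defines a presheaf on this larger category. The functor so obtained commutes with the plus construction: covers and refinements of germs are defined over some neighbourhood, and the finite limits defining $\check H^0$ commute with filtered colimits. Hence it commutes with sheafification.

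By Lemma \ref{germs}(1) and the comparison lemma, restriction from all finite germs to $\Fin_x$ also commutes with sheafification. So we can let $\Gamma_x(Q)$ be the value at $*$ of the sheafification of $Q$.

A cover $\{T_j\to T\}$ in $\Fin_x$ is non-empty, and each $T_j\times_TT_k$ lies in $\Fin_x$. Therefore constant presheaves on $\Fin_x$ are sheaves, which proves the last claim.
\end{proof}

By an \emph{\'etale hypercover} $W_\bullet\to X$ we mean a hypercover for the \'etale topology whose terms are coproducts of presheaves represented by varieties \'etale over $X$. Simplicial homotopies are understood in the combinatorial sense, so that every functor preserves them.

\begin{prop}\label{etale}
If $W_\bullet\to X$ is an \'etale hypercover, then $W_\bullet^x\to X^x$ is a simplicial homotopy equivalence in $\Psh(\Fin_x)$, for every geometric point $x$ of an object of $\Rig/B$.
\end{prop}

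\begin{proof}
If $W\to X$ is \'etale, we claim that
\[
W^x\cong X^x\times_{X(x)}W(x).
\]
Indeed, a germ $f\colon T\to X$ and a lift of $f(t)$ to $W$ determine a lift of $t$ to the \'etale $T$-variety $T\times_XW$. By Lemma \ref{germs}(2), there is a section through this lift over some $T_U$. Two such sections agree on an open subset containing $t$, hence on a smaller $T_U$. This proves the claim, which extends to coproducts.

\'Etale covers of $\Spa(C,C^+)$ split, so $W_\bullet(x)\to X(x)$ is a trivial Kan fibration. It is then a simplicial homotopy equivalence over the set $X(x)$, and we pull this equivalence back along $X^x\to X(x)$.
\end{proof}

\begin{dfn}
An object of $\RigSm/B$ is \emph{standard} if it is a finite disjoint union of affinoids, each \'etale over a polydisc $\B^d_{B'}$ for some $d$ and some open affinoid $B'\subset B$.
\end{dfn}

Every $X\in\RigSm/B$ has a finite cover by open affinoids $W_j$ of this kind \cite[Corollary 1.6.10]{Hub}. As $X$ is separated, the \v Cech nerve of the map of varieties $\bigsqcup W_j\to X$ is an \'etale hypercover with standard terms.

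The next proposition is the geometric input for both theorems.

\begin{prop}\label{discs}
Let $X$ be standard. There is a map $q\colon X\to\bar X$ in $\Psh(\Rig/B)$, with \v Cech nerve $X_\bullet$, such that:
\begin{enumerate}
\item each diagonal $X\to X_n$ is a $\B^1$-homotopy equivalence;
\item for every geometric point $x$ of an object of $\Rig/B$, the presheaf $\bar X^x$ is constant and $q^x\colon X^x\to\bar X^x$ has a section.
\end{enumerate}
\end{prop}

\begin{proof}
We will take for $\bar X$ the presheaf quotient of $X$ by an equivalence relation $E$ which is an open subvariety of $X\times_BX$. For a disjoint union we use the disjoint union of the relations, and the arguments below apply to each piece. So let $X$ be an affinoid, \'etale over $\B^d_{B'}$, and put $A=\mcO(B')$.

\emph{Step 1}: By \cite[1.7.1 and 1.7.2]{Hub} there is a presentation
\[
\mcO(X)=A\langle s_1,\dots,s_d,y_1,\dots,y_r\rangle/(f_1,\dots,f_r)
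\]
such that $J=(\partial f_j/\partial y_k)$ is invertible on $X$. We rescale $f$ so that its coefficients lie in a ring of definition $A_0\ni\pi$. Choose $c\geq0$ such that $\pi^cJ^{-1}$ has power-bounded entries, and put $\delta=\pi^{c+1}$.

Let $(R,R^+)$ be a complete Huber pair over $B'$, let $(s,y)\in X(R,R^+)$ and let $g\in(R^+)^d$. We claim that there is a unique $z\in(R^+)^r$ with
\begin{equation}\label{newton}
f(s+\delta^2g,\,y+\delta z)=0.
\end{equation}
The ring $R^+$ is the filtered union of the rings of definition $R_0\subset R^+$ which contain the image of $A_0$ and the entries of $s$, $y$, $g$ and $\pi^cJ^{-1}$. By Taylor's formula, the left side of \eqref{newton} is $\delta Jz+\delta^2\rho(z)$ with $\rho\in R_0\langle z\rangle^r$. So the equation reads
\[
z=-\pi\,(\pi^cJ^{-1})\,\rho(z).
\]
The right side is a $\pi$-adic contraction of $R_0^r$ for each such $R_0$. The claim follows.

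\emph{Step 2}: Let $E\subset X\times_BX$ be the rational subset of pairs $((s,y),(s',y'))$ with
\[
|s'_j-s_j|\leq|\delta^2|,\qquad|y'_k-y_k|\leq|\delta|\qquad\text{for all }j,k.
\]
It is an equivalence relation by the ultrametric inequality. By Step 1, the first projection and the functions $(s'-s)/\delta^2$ give an isomorphism $E\cong X\times\B^d$. Hence $X_n\cong X\times\B^{dn}$, with the diagonal as zero section. This proves (1).

\emph{Step 3}: Let $T\in\Fin_x$. Two germs $T\to X$ which are equivalent at $t$ are equivalent on some $T_U$, by Lemma \ref{germs}(2) and because $E$ is open. So evaluation at $t$ is an injection
\[
\bar X^x(T)\to X(x)/E(x).
\]
It now suffices to show that $X_x\to X(x)/E(x)$ is surjective. Indeed, all these injections are then bijective, and a choice of representatives in $X_x=X^x(*)$ gives a section of $q^x$.

Let $(s,y)\in X(x)$. By \eqref{dense} there are a neighbourhood $U$ of $x$ lying over $B'$ and $s'\in\mcO(U)^d$ with $s'(x)-s\in(\delta^2C^+)^d$. Shrinking $U$, we may assume that $|s'_j|\leq1$ on $U$, so that $s'$ is a map $U\to\B^d_{B'}$. By Step 1 there is a point $(s'(x),y')\in X(x)$ equivalent to $(s,y)$. It defines a lift of $x$ to the affinoid $U'=U\times_{\B^d_{B'}}X$, which is \'etale over $U$. Thus $U'$ is a neighbourhood of $x$, and the projection $U'\to X$ is the required element of $X_x$.
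\end{proof}

\section{Rigid motivic spaces and admissible functors}\label{secmot}

We use the language of $\infty$-categories \cite{Lur}. Let $\mcV$ be one of the following: the category $\mcS$ of spaces, the category $\mcS_\Lambda$ of simplicial modules over a commutative semiring $\Lambda$, or the derived category $\catD(\Lambda)$ of a commutative ring $\Lambda$.

\begin{dfn}
A $\mcV$-valued presheaf $M$ on $\RigSm/B$ or on $\Rig/B$ is \emph{local} if it is an \'etale hypersheaf and $M(V)\cong M(V\times\B^1)$ for all $V$. We write $L$ for the left adjoint to the inclusion of local presheaves, and call the maps it inverts \emph{motivic equivalences}. For the three choices of $\mcV$, the categories of local presheaves on $\RigSm/B$ are denoted by
\[
\RigH_{\et}(B),\qquad\RigH_{\et}(B,\Lambda),\qquad\RigDA^{\eff}_{\et}(B,\Lambda).
\]
\end{dfn}

\begin{rmk}\label{formal}
We recall some formal facts (see \cite{MV,DHI}). Being an \'etale hypersheaf can be tested on \'etale hypercovers. Motivic equivalences form the strongly saturated class generated by the stalkwise equivalences and the $\B^1$-homotopy equivalences. In particular they are stable under colimits. For $\mcV=\mcS$ they are also stable under finite products, so that $L$ preserves finite products.

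Let $i_*$ be restriction from $\Rig/B$ to $\RigSm/B$. It preserves local objects, colimits, stalkwise equivalences and $\B^1$-homotopies. Hence it preserves motivic equivalences and commutes with $L$.
\end{rmk}

\begin{lemma}\label{linear}
Suppose that a map of presheaves of $\Lambda$-modules is a motivic equivalence for $\mcV=\mcS$. Then it is one for $\mcV=\mcS_\Lambda$ and, if $\Lambda$ is a ring, for $\mcV=\catD(\Lambda)$.
\end{lemma}

\begin{proof}
By \cite[\S5.5.9]{Lur}, an $\mcS_\Lambda$-valued presheaf is a product-preserving functor from the opposite of the category of finite free $\Lambda$-modules to presheaves of spaces. Since $L$ preserves finite products, the localization of such a functor is its composite with $L$. This proves the first claim. If $\Lambda$ is a ring, the inclusion $\mcS_\Lambda=\catD(\Lambda)_{\geq0}\subset\catD(\Lambda)$ preserves motivic equivalences, because its right adjoint $\tau_{\geq0}$ preserves limits and hence local presheaves.
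\end{proof}

\begin{dfn}
An endofunctor $\Phi$ of $\Psh(\Rig/B)$ is \emph{admissible} if:
\begin{enumerate}
\item[(a)] it sends $\B^1$-homotopic maps to $\B^1$-homotopic maps;
\item[(b)] for every geometric point $x$, the functor $P\mapsto\Phi(P)_x$ factors, up to isomorphism, through $P\mapsto P^x$.
\end{enumerate}
\end{dfn}

\begin{exm}\label{finitary}
Let $F\colon\Set\to\Set$ preserve filtered colimits. Then $F(P)=F\circ P$ and $F_{\fh}(P)=a_{\fh}F(P)$ are admissible functors of $P$. Condition (b) follows from $F(P)^x=F\circ P^x$ and Proposition \ref{fhstalk}. For (a), use the natural map
\[
F(S)\times S'\to F(S\times S'),\qquad(\alpha,s')\mapsto F(\id_S,s')(\alpha).
\]
It turns a homotopy $P\times\B^1\to Q$ into a homotopy $F(P)\times\B^1\to F(Q)$. Since $a_{\fh}$ preserves products, we also get a homotopy $F_{\fh}(P)\times\B^1\to F_{\fh}(Q)$.
\end{exm}

\begin{prop}\label{adm}
Let $\Phi$ be admissible.
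\begin{enumerate}
\item If $W_\bullet\to X$ is an \'etale hypercover, then $|\Phi(W_\bullet)|\to\Phi(X)$ is a stalkwise equivalence.
\item If $X$ is standard, then $\Phi(q)\colon\Phi(X)\to\Phi(\bar X)$ is a motivic equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
By (b) and Proposition \ref{etale}, each stalk of the map in (1) is obtained by applying a functor to a simplicial homotopy equivalence. This proves (1).

For (2), factor $\Phi(q)$ as
\[
\Phi(X)\to|\Phi(X_\bullet)|\to\Phi(\bar X).
\]
By (a) and Proposition \ref{discs}(1), the first map is a colimit of $\B^1$-homotopy equivalences. By Proposition \ref{discs}(2), $X_\bullet^x$ is the \v Cech nerve of a map with a section, so $X^x_\bullet\to\bar X^x$ is a simplicial homotopy equivalence. By (b), the second map is therefore a stalkwise equivalence.
\end{proof}

\begin{thm}[Comparison principle]\label{principle}
Let $\theta\colon\Phi\to\Psi$ be a natural transformation of admissible functors. Suppose that $\theta(P)_x$ is bijective whenever $P^x$ is constant. Then, for every $X\in\RigSm/B$, the map $\theta(X)$ is a motivic equivalence, both on $\Rig/B$ and on $\RigSm/B$.
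\end{thm}

\begin{proof}
By Remark \ref{formal} it is enough to work on $\Rig/B$. Applying Proposition \ref{adm}(1) to a hypercover with standard terms, we may assume that $X$ is standard. By Proposition \ref{adm}(2) we may then replace $X$ by $\bar X$. All the presheaves $\bar X^x$ are constant, so $\theta(\bar X)$ is bijective on stalks.
\end{proof}

We now add transfers. Let $\Lambda$ be a commutative semiring. Taking the free $\Lambda$-module functor in Example \ref{finitary} gives presheaves $\Lambda(X)$ and $\Lambda_{\tr}(X)=a_{\fh}\Lambda(X)$.

\begin{dfn}\label{transfers}
The category $\RigCor/B$ has the objects of $\RigSm/B$, and morphisms
\[
\Hom(V,X)=\Hom_\Lambda(\Lambda_{\tr}(V),\Lambda_{\tr}(X))=\Lambda_{\tr}(X)(V).
\]
A \emph{presheaf with transfers} is a $\Lambda$-linear contravariant functor from $\RigCor/B$ to $\Lambda$-modules. Restriction to $\RigSm/B$ is denoted by $o_{\tr}$. We let $\RigH^{\tr}_{\et}(B,\Lambda)$ be the $\infty$-category of simplicial presheaves with transfers $N$ such that $o_{\tr}N$ is local. If $\Lambda$ is a ring, we define $\RigDM^{\eff}_{\et}(B,\Lambda)$ in the same way, using complexes. On these categories, the left adjoint of $o_{\tr}$ is denoted by $\LL a_{\tr}$.
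\end{dfn}

For $\Lambda=\N$ the morphisms of $\RigCor/B$ are the effective correspondences. For $B$ normal and $\Lambda$ a $\Q$-algebra they are the correspondences of \cite{Vez1}, by Remark \ref{normal}. We check in Remark \ref{same} that the category of motives is also the same.

\section{The comparison of the theories with and without transfers}\label{seccomp}

\begin{thm}\label{main}
Let $B$ be any variety over $K$.
\begin{enumerate}
\item If $F\colon\Set\to\Set$ preserves filtered colimits, then $F(X)\to F_{\fh}(X)$ is a motivic equivalence for every $X\in\RigSm/B$.
\item For every commutative semiring $\Lambda$ we have an equivalence
\[
\LL a_{\tr}\colon\RigH_{\et}(B,\Lambda)\cong\RigH^{\tr}_{\et}(B,\Lambda).
\]
\item For every commutative ring $\Lambda$ we have an equivalence
\[
\LL a_{\tr}\colon\RigDA^{\eff}_{\et}(B,\Lambda)\cong\RigDM^{\eff}_{\et}(B,\Lambda).
\]
\end{enumerate}
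\end{thm}

\begin{proof}
\emph{Step 1}: If $P^x$ is constant, so is $F(P)^x$. Then $F(P)_x\to F_{\fh}(P)_x$ is bijective by Proposition \ref{fhstalk}. So (1) follows from Example \ref{finitary} and Theorem \ref{principle}.

\emph{Step 2}: We prove (2) and (3) together. Consider $o_{\tr}$ on all simplicial presheaves [resp.\ complexes of presheaves] with transfers. It is conservative. It preserves sifted colimits, which are computed objectwise, and finite sums, which are finite products. So it preserves all colimits and has a right adjoint $r$. By the Yoneda lemma,
\[
r(M)(X)=\Map(o_{\tr}\Lambda_{\tr}(X),M),
\]
where $\Map$ is the mapping space [resp.\ complex]. The counit $o_{\tr}r(M)\to M$ is restriction along the maps $\Lambda(X)\to o_{\tr}\Lambda_{\tr}(X)$. These are motivic equivalences by (1) and Lemma \ref{linear}. Hence the counit is invertible when $M$ is local, and in particular $o_{\tr}r(M)$ is then local.

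\emph{Step 3}: Suppose that $o_{\tr}N$ is local. By Step 2 and the triangle identity, $o_{\tr}$ sends the unit $N\to r(o_{\tr}N)$ to an equivalence. So the unit is invertible. Thus $o_{\tr}$ and $r$ restrict to inverse equivalences between the motivic categories, and the left adjoint $\LL a_{\tr}$ of $o_{\tr}$ is an equivalence as well.
\end{proof}

\begin{rmk}\label{same}
In \cite{Vez1}, motives with transfers are defined by inverting the maps $\Lambda_{\tr}(X\times\B^1)\to\Lambda_{\tr}(X)$ and the class $S_{\et}$ of stalkwise quasi-isomorphisms. This gives the same local objects as Definition \ref{transfers}. Indeed, by Proposition \ref{adm}(1) the class $S_{\et}$ contains $\Lambda_{\tr}(W_\bullet)\to\Lambda_{\tr}(X)$ for every \'etale hypercover, so an $S_{\et}$-local complex is a hypersheaf. Conversely, if $o_{\tr}N$ is local then $\Map(-,N)\cong\Map(o_{\tr}(-),o_{\tr}N)$ by Step 3, and this functor inverts $S_{\et}$.

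One may also define correspondences by $\Z_{\tr}(X)\otimes\Lambda$, as in \cite{BV}. The functor $P\mapsto a_{\fh}\Z(P)\otimes\Lambda$ is admissible, and the same proof applies.
\end{rmk}

The following corollary contains \cite[Conjecture 4.21]{Vez1} for non-trivially valued fields.

\begin{cor}
For every variety $B$ and every commutative ring $\Lambda$, adding transfers gives an equivalence of stable motives $\RigDA_{\et}(B,\Lambda)\cong\RigDM_{\et}(B,\Lambda)$.
\end{cor}

\begin{proof}
The equivalence of Theorem \ref{main}(3) is symmetric monoidal and preserves the Tate object. The stable categories are obtained by inverting this object.
\end{proof}

The next corollary explains why the $\Frobet$-topology and $B^{\Perf}$ have disappeared: relative Frobenius maps are already invertible, and the transition functors in the tower defining $B^{\Perf}$ are equivalences. For stable categories, statements like (2) are proved in \cite{EK} and \cite[\S2.9]{AGV}.

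\begin{cor}\label{frob}
\leavevmode
\begin{enumerate}
\item A finite, surjective, radicial map $X'\to X$ in $\RigSm/B$ is invertible in $\RigH_{\et}(B)$.
\item If $e\colon B'\to B$ is finite, surjective and radicial, then pullback gives equivalences $\RigH_{\et}(B)\cong\RigH_{\et}(B')$ and $\RigDA^{\eff}_{\et}(B,\Lambda)\cong\RigDA^{\eff}_{\et}(B',\Lambda)$.
\end{enumerate}
\end{cor}

\begin{proof}
The map $X'\to X$ and its diagonal are $\fh$-covers, so $a_{\fh}X'\cong a_{\fh}X$. Thus (1) follows from Theorem \ref{main}(1) with $F=\id$.

For (2), consider the right adjoint $e_*M=M(-\times_BB')$ on presheaves of spaces. By Lemma \ref{germs}(2), the stalk of $e_*M$ at $x$ is the stalk of $M$ at the unique lift of $x$. As $e_*$ also preserves local objects, colimits and homotopies, it commutes with $L$. Every stalk on $\RigSm/B'$ is a stalk at a geometric point of a polydisc pulled back from an open affinoid of $B$. So $e_*$ is conservative on local objects.

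It remains to show that the unit $M\to e_*e^*M$ is a motivic equivalence. Taking colimits, we may assume that $M=X$ is representable. The functor $\Psi(P)=P(-\times_BB')$ is admissible, with $\Psi(P)_x=P^x(U\times_BB')$ for any neighbourhood $U$ of $x$. The unit is $X\to\Psi(X)$, and Theorem \ref{principle} applies.

The linear statement follows, because $\RigDA^{\eff}_{\et}(B,\Lambda)$ is the category of limit-preserving functors $\RigH_{\et}(B)^{\mathrm{op}}\to\catD(\Lambda)$.
\end{proof}

We close this section by showing that the valuation has to be non-trivial. Put $\Sym^2(S)=S^2/\Sigma_2$ for a set $S$.

\begin{prop}\label{schemes}
Let $k$ be an algebraically closed field. In the \'etale $\A^1$-homotopy category of smooth $k$-schemes, the analogue of Theorem \ref{main}(1) fails for $F=\id$ if $\operatorname{char}k>0$, and for $F=\Sym^2$ if $\operatorname{char}k\neq2$.
\end{prop}

\begin{proof}
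Let $A$ be an elliptic curve. It represents an $\A^1$-invariant sheaf of sets, hence a local object. In characteristic $p$, the Frobenius $A\to A^{(p)}$ is therefore not a motivic equivalence. But it is an isomorphism of $\fh$-sheaves, which proves the first claim.

Suppose that $\operatorname{char}k\neq2$, and let $Q$ be the \'etale sheafification of the presheaf $\Sym^2(A)$. Let $V$ be smooth and connected. Distinct maps $V\to A$ stay distinct on every non-empty \'etale $V$-scheme. It follows that a section of $Q$ over $V$ is either a doubled map $V\to A$, or the isomorphism class of an \'etale double cover $V'\to V$ with a map $V'\to A$ not invariant under the involution. \'Etale double covers of $\A^1_V$ come from $V$, and maps $\A^1_{V'}\to A$ come from $V'$. So $Q$ is $\A^1$-invariant, hence local.

If $\Sym^2(A)\to\Sym^2_{\fh}(A)$ were a motivic equivalence, the map $\Sym^2(A)\to Q$ would extend to $\Sym^2_{\fh}(A)$. Let $Y$ be the smooth surface $(A\times A)/\Sigma_2$. The unordered pair of projections descends along the $\fh$-cover $A^2\to Y$, because $A^2\times_YA^2$ is covered by the graphs of the two permutations. We would thus obtain a map $Y\to Q$ which is bijective on $k$-points. This contradicts the $\A^1$-invariance of $Q$, since $Y$ is a ruled surface.
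\end{proof}

\section{The h-topology}\label{sech}

In this section $\mcV$ is $\mcS$ or $\catD(\Lambda)$, and truncations are indexed homologically.

\begin{assu}\label{cd}
Either $K$ has finite Galois cohomological dimension, or $\mcV=\catD(\Lambda)$ for a $\Q$-algebra $\Lambda$.
\end{assu}

For each $V\in\Rig/B$ there is then a common bound $d_V$ for the \'etale cohomological dimension of the quasi-compact varieties \'etale over $V$. In the first case this holds for all abelian sheaves, and in the second for sheaves of $\Q$-vector spaces; see \cite[\S2.8]{Hub} and \cite[\S2.4]{AGV}. We use the bound only through two standard consequences (see \cite[\S2, Theorem 1.37]{MV} and \cite[\S2]{CM}).
\begin{itemize}
\item[(P)] An \'etale hypersheaf $M$ is the limit of its sheaf truncations $\tau_{\leq n}M$.
\item[(C)] Filtered colimits of \'etale hypersheaves, computed objectwise on quasi-compact varieties, are hypersheaves.
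\end{itemize}
For (C), recall that uniformly truncated sheaves are stable under filtered colimits because covers are finite, and that $M(V)$ and $(\tau_{\leq n}M)(V)$ have the same homotopy groups in degrees below $n-d_V$.

\begin{dfn}
The \emph{$\h$-topology} on $\Rig/B$ is generated by all finite, jointly surjective families.

Let $V\in\Rig/B$ be affinoid and let $Z\subset V$ be the closed subvariety defined by $f_1,\dots,f_r\in\mcO(V)$. Its \emph{tubes} are the rational subsets $V_m=\{|f_1|,\dots,|f_r|\leq|\pi^m|\}$. A presheaf $M$ on $\Rig/B$ is \emph{continuous} if, for all such data,
\[
\colim_mM(V_m)\cong M(Z).
\]
\end{dfn}

Let $i^*$ be the left adjoint of the restriction $i_*$, that is, left Kan extension from $\RigSm/B$ to $\Rig/B$.

\begin{thm}\label{hdescent}
Under Assumption \ref{cd}, the functors $Li^*$ and $i_*$ are inverse equivalences between $\RigH_{\et}(B)$ \textup{[}resp.\ $\RigDA^{\eff}_{\et}(B,\Lambda)$\textup{]} and the category of continuous, $\B^1$-invariant $\h$-hypersheaves on $\Rig/B$ with values in $\mcS$ \textup{[}resp.\ $\catD(\Lambda)$\textup{]}.
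\end{thm}

We stress that $L$ is the \emph{\'etale} motivic localization, so that $\h$-descent is a conclusion. The proof has three steps.
\begin{enumerate}
\item Continuity of a hypersheaf can be tested on stalks.
\item The presheaves $Li^*M$ are continuous.
\item Continuous \'etale hypersheaves are $\h$-hypersheaves.
\end{enumerate}

\begin{lemma}\label{stalkcont}
Consider the following condition on a presheaf $M$.
\begin{itemize}
\item[(S)] For every closed immersion of affinoids $Z\subset V$ and every geometric point $z$ of $Z$, the map from the stalk of $M$ at $z$ on $V$ to its stalk at $z$ on $Z$ is an equivalence.
\end{itemize}
Continuous presheaves satisfy \textup{(S)}, and \'etale hypersheaves satisfying \textup{(S)} are continuous. In particular, \'etale hypersheafification and sheaf truncation preserve continuity.
\end{lemma}

\begin{proof}
For $U$ quasi-compact and \'etale over $V$, put $U_m=U\times_VV_m$ and $Z_U=U\times_VZ$. Consider the map of presheaves in $U$
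\[
\alpha_U\colon\colim_mM(U_m)\to M(Z_U).
\]
Let $z$ be a geometric point of $Z$. Each $V_m$ is a neighbourhood of $z$, so the stalk of the source at $z$ is the stalk of $M$ on $V$. By Lemma \ref{germs}(2), the stalk of the target is the stalk of $M$ on $Z$. If $M$ is continuous, $\alpha_U$ is invertible for all affinoid $U$, and (S) follows.

Conversely, let $M$ be a hypersheaf satisfying (S). The target of $\alpha$ is a hypersheaf, and so is its source by (C). By (S), $\alpha$ is an equivalence on stalks at points of $Z$. A point outside $Z$ lies in some rational subset $\{|\pi^m|\leq|f_j|\}$, which meets neither $V_{m+1}$ nor $Z$. At such a point both stalks are $M(\emptyset)$. So $\alpha$ is invertible, and we take $U=V$.

The last claim holds because (S) is a condition on stalks.
\end{proof}

\begin{prop}\label{arecont}
For every presheaf $M$ on $\RigSm/B$, the presheaf $Li^*M$ is continuous.
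\end{prop}

\begin{proof}
We first show that $L$ preserves continuity. Let $\Delta^n\subset\B^{n+1}$ be defined by $t_0+\dots+t_n=1$, and put $\Sing N=|N(-\times\Delta^\bullet)|$. As in \cite[\S2.3]{MV}, the presheaf $\Sing N$ is $\B^1$-invariant and $N\to\Sing N$ is a motivic equivalence. Continuity is preserved by objectwise colimits, and by $N\mapsto N(-\times\Delta^n)$ since the tubes of $Z\times\Delta^n$ are the $V_m\times\Delta^n$. So $\Sing$ preserves continuity. The \'etale hypersheafification $a$ does so by Lemma \ref{stalkcont}. By (C),
\[
LN=\colim\,(N\to aN\to\Sing aN\to a\Sing aN\to\cdots),
\]
which proves the assertion.

It follows that the class of presheaves $N$ for which $LN$ is continuous is closed under colimits. It is also closed under motivic equivalences, and under shifts in the linear case. So it suffices to show that it contains $X$ [resp.\ $\Lambda(X)$] for $X\in\RigSm/B$, and by \'etale descent we may assume that $X$ is standard. By Proposition \ref{adm}(2) and Lemma \ref{linear} we may replace $X$ by $\bar X$.

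In the situation of (S), the variety $Z$ is an object of $\Fin_z$ and the map of stalks is $\bar X^z(*)\to\bar X^z(Z)$. It is bijective because $\bar X^z$ is constant. So $\bar X$ and $\Lambda(\bar X)$ satisfy (S). Their sheafifications are continuous by Lemma \ref{stalkcont}, and hence so are their localizations.
\end{proof}

\begin{prop}\label{conth}
A continuous \'etale hypersheaf $M$ on $\Rig/B$ is an $\h$-hypersheaf.
\end{prop}

\begin{proof}
Limits of $\h$-hypersheaves are $\h$-hypersheaves. By (P) and Lemma \ref{stalkcont} we may therefore assume that $M$ is $n$-truncated, and then it suffices to prove \v Cech descent. Affinoids are stable under fibre products and form a basis for both topologies, and $M$ takes finite disjoint unions to products. So we need only treat a surjective map of affinoids $Y\to V$.

Embed $Y$ as a closed subvariety of some $\B^d_V$, with tubes $Y_m$. The fibre power $Y^{k}$ over $V$ is closed in $\B^{dk}_V$, with tubes $Y_m^{k}$. By Lemma \ref{sections} below, $Y_m\to V$ is an epimorphism of \'etale sheaves, so $M(V)\cong\Tot M(Y_m^{\bullet+1})$. Totalization commutes with filtered colimits of $n$-truncated objects. Hence, by continuity,
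\[
M(V)\cong\colim_m\Tot M(Y_m^{\bullet+1})\cong\Tot\colim_mM(Y_m^{\bullet+1})\cong\Tot M(Y^{\bullet+1}).\qedhere
\]
\end{proof}

\begin{lemma}\label{sections}
Let $V$ be affinoid and let $Y\subset\B^d_V$ be a closed subvariety which surjects onto $V$. Then each tube $Y_m\to V$ has a section over a neighbourhood of every geometric point $x$ of $V$.
\end{lemma}

\begin{proof}
Approximating the equations of $Y$ to within $|\pi^m|$, we find polynomials $g_j\in\mcO(V)[s_1,\dots,s_d]$ such that $Y_m$ is defined by the system
\begin{equation}\label{system}
|s_k|\leq1,\qquad|g_j(s)|\leq|\pi^m|.
\end{equation}
Let $v$ be the point underlying $x$ and let $y\in Y$ lie above $v$. The system has coefficients in $k(v)$ and a solution in the valued extension $k(y)$. The theory of algebraically closed, non-trivially valued fields eliminates quantifiers \cite{Rob}. So the system also has a solution in $(C,C^+)$.

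Its set of solutions is open in $C^d$. By \eqref{dense} there is a solution of the form $s(x)$, with $s\in\mcO(U)^d$ for a neighbourhood $U$ of $x$. The inequalities \eqref{system} define a rational subset of $U$ containing $x$, and over this subset $s$ is a section of $Y_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hdescent}]
Let $M$ be local on $\RigSm/B$. By Propositions \ref{arecont} and \ref{conth}, $Li^*M$ is a continuous, $\B^1$-invariant $\h$-hypersheaf. Since $i_*i^*\cong\id$ and $i_*$ commutes with $L$, the unit $M\to i_*Li^*M$ is invertible.

Conversely, let $N$ be a continuous, $\B^1$-invariant $\h$-hypersheaf. The counit $Li^*i_*N\to N$ is a map of continuous presheaves, and it is an equivalence on $\RigSm/B$. An affinoid lying over an open affinoid $B'\subset B$ is closed in some $\B^d_{B'}$, and its tubes are smooth over $B$. So the counit is an equivalence on all such affinoids. They form a basis for the \'etale topology, hence the counit is invertible.
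\end{proof}

Over a perfect field the continuity condition is automatic, so that the \'etale theory and the $\h$-theory coincide.

\begin{cor}
Keep Assumption \ref{cd} and let $K$ be perfect. Then $\RigH_{\et}(K)$ \textup{[}resp.\ $\RigDA^{\eff}_{\et}(K,\Lambda)$\textup{]} is equivalent to the category of all $\B^1$-invariant $\h$-hypersheaves on $\Rig/K$ with values in $\mcS$ \textup{[}resp.\ $\catD(\Lambda)$\textup{]}.
\end{cor}

\begin{proof}
Let $V=\Spa A$ be affinoid. The ring $A$ is excellent. By Gabber's local uniformization \cite[Exp.~VII, Th\'eor\`eme 1.1]{ILO}, $\Spec A$ has an $\h$-cover by finitely many regular affine $A$-schemes $S_j$ of finite type. This cover is refined by a Zariski cover of a scheme $P$ which is proper and surjective over $\Spec A$ \cite[Theorem 3.1.9]{Voe1}. The variety $P^{\mathrm{an}}$ is quasi-compact and surjects onto $V$. So finitely many open affinoids of the $S_j^{\mathrm{an}}$ form an $\h$-cover of $V$. They are regular, hence smooth as $K$ is perfect.

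It follows that every object of $\Rig/K$ has an $\h$-hypercover by smooth varieties. If $N$ is a $\B^1$-invariant $\h$-hypersheaf, then by Theorem \ref{hdescent} the counit $Li^*i_*N\to N$ is a map of $\h$-hypersheaves which is an equivalence on smooth varieties. It is therefore invertible.
\end{proof}

\end{document}
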